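\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf\thesubsection.} {\em #1. ---} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent{\bf\thesubsection.} {\bf #1.} }
\newcommand{\bpf}{\medskip\noindent{\em Proof. }}
\newcommand{\epf}{\qed\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}
\pagestyle{plain}
\title{The two-point function of plane partitions and transcendence of degree zero descendent series}
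\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oblomkov, Okounkov and Pandharipande conjectured that the normalized equivariant descendent series of the Hilbert schemes of points of $\C^3$ are polynomials in odd Eisenstein series and their derivatives. We disprove this conjecture. We find a closed formula for the series with two descendents in the Calabi--Yau specialization, and determine its modular transformation law. It follows that $\br{\ch_3\ch_3}$ is transcendental over the field generated by $q$ and all derivatives of all Eisenstein series, odd or even. The series with two descendents generate an extension of this field of infinite transcendence degree.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The degree zero descendent series of Donaldson--Thomas theory record the integrals of tautological classes over the virtual classes of the Hilbert schemes $\Hilb^n(\C^3)$. Let $(\C^*)^3$ act on the coordinate functions with weights $s_1,s_2,s_3$, and let $\ch_k$ be the $k^{\text{th}}$ Chern character of the tautological bundle $\mathcal{O}^{[n]}$. The normalized series are
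$$
\br{\ch_{k_1}\cdots\ch_{k_r}}=
\frac{\sum_n(-q)^n\int_{[\Hilb^n(\C^3)]^{\rm vir}}\ch_{k_1}\cdots\ch_{k_r}}
{\sum_n(-q)^n\int_{[\Hilb^n(\C^3)]^{\rm vir}}1},
$$
with the integrals defined by virtual localization \cite{gp}. The denominator is a power of the MacMahon function \cite{mnop2}. Hence $\br{\ch_0}$ is a multiple of $F_3$, where
$$
F_k=\sum_{m\geq1}\frac{m^{k-1}q^m}{1-q^m}
$$
is the Eisenstein series of weight $k$ without constant term. Put $D=q\,d/dq$, and let $\fF$ be the $\Q$-algebra generated by the $D^iF_k$ with $i\geq0$ and $k\geq3$ odd.

\tpoint{Conjecture (Oblomkov, Okounkov, Pandharipande \cite[Sect.~5]{oop})}\label{conj}
{\em Every series $\br{\ch_{k_1}\cdots\ch_{k_r}}$ lies in $\Q(s_1,s_2,s_3)\otimes\Q(q)\otimes\fF$.}

\medskip
(In \cite{oop} the sign of $q$ is the opposite of ours, the descendents are those of the universal ideal sheaf, and curves in toric threefolds are allowed as well. See Section~\ref{reduction} for the comparison.) We show that the conjecture is false, and that it cannot be repaired by adjoining modular forms, or any finite number of further series. Let $\cE$ be the field generated over $\C$ by $q$ and all the $D^iF_k$ with $i\geq0$ and $k\geq1$.

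\tpoint{Theorem}\label{main}
{\em Specialize $(s_1,s_2,s_3)$ to $(1,1,-2)$.
\begin{enumerate}
\item[(a)] The series $\br{\ch_3\ch_3}$ is transcendental over $\cE$.
\item[(b)] The series $\br{\ch_a\ch_b}$, $a,b\geq0$, generate an extension of $\cE$ of infinite transcendence degree.
\end{enumerate}
In particular, Conjecture~\ref{conj} is false.}

\medskip
On the Calabi--Yau plane $s_1+s_2+s_3=0$, the conjecture does hold for every $\br{\ch_a}$, and for $\br{\ch_a\ch_b}$ when $a+b\leq5$ (Proposition~\ref{low}). So the example in (a) has the least possible degree among those of its kind.

The proof has three steps.
\begin{enumerate}
\item[(A)] On the Calabi--Yau plane, the series with two descendents are summed in closed form, in terms of one basic hypergeometric series $R$ (Theorem~\ref{closed}).
\item[(B)] Under $\tau\mapsto-1/\tau$, where $q=e^{2\pi i\tau}$, the series $R$ undergoes an affine transformation whose coefficients continue across the positive real axis (Theorem~\ref{modular}).
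\item[(C)] No function algebraic over $\cE$ transforms in the way that this forces on $\br{\ch_3\ch_3}$ (Section~\ref{transsection}). The contradiction comes from the vanishing of modular forms of odd weight.
\end{enumerate}

The model for formulas such as (A) is the work of Bloch and Okounkov \cite{bo} on ordinary partitions. Cheng and Wang \cite{cw} found that a two-parameter version of the two-point function of ordinary partitions is hypergeometric. For plane partitions we start from the transfer matrices of Okounkov and Reshetikhin \cite{or}, which lead to a sum of integrals of the type familiar from the 3D index \cite{dgg}. Step (B) follows Zwegers' treatment of Appell--Lerch sums and the Mordell integral \cite{zw}, with Faddeev's quantum dilogarithm in place of the Gaussian. Relations of this kind between such integrals and $q$-series are studied in \cite{gk,gw}, and the continuation property of the $F_k$ themselves in \cite{bc}. Step (C) uses a difference analogue of the Ostrowski--Kolchin theorem \cite{ko}.

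The obstruction in (a) has weight $11$. This is also the first weight in which single-valued motivic multiple zeta values are not polynomials in odd zeta values \cite{br}; we mention this only as an analogy. Theorem~\ref{main} does not contradict the non-equivariant conjectures of \cite{oop}, or the expectation that series of tautological integrals on Hilbert schemes are multiple $q$-zeta values \cite{ok}.

\section{Plane partitions and the Calabi--Yau specialization}

We first translate the problem into one about plane partitions. We then compute the one-point function, and express the two-point function as a sum of contour integrals.

\bpoint{Notation}\label{notation}
From now on $s_1+s_2+s_3=0$. Put $t_i=e^{zs_i}$, $t_i'=e^{z's_i}$ and $t_i''=t_it_i'$, so that $t_1t_2t_3=1$. Write $(x)_k=\prod_{j=0}^{k-1}(1-q^jx)$ for $0\leq k\leq\infty$, and set
$$
U(x)=\frac{(q/x)_\infty}{(qx)_\infty},\qquad V=U(t_1)U(t_2)U(t_3).
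$$
Define $V'$ and $V''$ in the same way from $t'$ and $t''$. Then $U(1/x)=1/U(x)$, and
\begin{equation}\label{logU}
\log U(e^z)=2\sum_{k\text{ odd}}F_k\frac{z^k}{k!}.
\end{equation}
It is convenient to name four of the variables as follows:
$$
A_1=t_1,\quad A_2=t_2',\quad B_1=t_2,\quad B_2=t_1',\qquad Y=\frac1{A_1A_2B_1B_2}=t_3''.
$$
The four products $A_iB_j$ are $t_1''$, $t_2''$, $1/t_3$ and $1/t_3'$. A bar over an expression means that $(A_1,A_2)$ and $(B_1,B_2)$ are interchanged. A star means that all four are inverted. Finally, let
$$
\Phi(X)=\prod_{i=1}^2\frac{(qX/B_i)_\infty}{(A_iX)_\infty},\qquad
\Delta=\prod_{i=1}^2(1-A_i)(1-B_i).
$$

\bpoint{Reduction to plane partitions}\label{reduction}
The fixed points of $\Hilb^n(\C^3)$ are the plane partitions $\pi\subset\Z_{\geq0}^3$ of size $n$. The localization weight of $\pi$ is regular at the generic point of the Calabi--Yau plane, and restricts there to $(-1)^n$ \cite[Sect.~4]{mnop1}. On this plane, therefore, $\br{\cdot}$ is the average over plane partitions with weight $q^{|\pi|}$, and $\sum_k\ch_kz^k$ becomes
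$$
p(t)=\sum_{(i,j,k)\in\pi}t_1^it_2^jt_3^k.
$$
The coefficients of the restricted series are symmetric polynomials in the $s_i$. These are what we evaluate at $(1,1,-2)$. The resulting series converge for $|q|<1$. Our object of study is the covariance
$$
C=\br{p(t)p(t')}-\br{p(t)}\br{p(t')}.
$$

The evaluation just described extends to a $\Q$-linear map $\Q(s_1,s_2,s_3)\to\Q$. Applying this map coefficientwise shows that Theorem~\ref{main}(a) contradicts Conjecture~\ref{conj}. The Chern character of the ideal sheaf at the origin is $1-\prod_i(1-e^{s_i})\sum_k\ch_k$. So its components and the $\ch_k$ have the same span over $\Q(s_1,s_2,s_3)$, modulo constants, and the conjecture is the same for either kind of descendent.

\bpoint{Slices}\label{slices}
The boxes of $\pi$ with $i-j=m$ form a partition, in which the box $(i,j,k)$ has content $k-\min(i,j)$. Put $y=t_3$ and $\varsigma_n=y^{n/2}-y^{-n/2}$, and let
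$$
O_m=1+\varsigma_1^2\sum y^{\text{content}},
$$
the sum being over the boxes of this slice. Let $w(m)=t_1^m$ for $m\geq0$ and $w(m)=t_2^{-m}$ for $m\leq0$. Then
\begin{equation}\label{pslices}
p(t)=\varsigma_1^{-2}\sum_{m\in\Z}w(m)(O_m-1).
\end{equation}

We recall the operator description of the slices \cite{or}. The Fock space has a basis indexed by partitions, and operators $\alpha_n$ with $[\alpha_m,\alpha_n]=m\delta_{m+n,0}$. Let $\Gamma_\pm(x)=\exp\sum_{n\geq1}x^n\alpha_{\pm n}/n$. The sum $\sum_\pi q^{|\pi|}$ is the vacuum expectation of
\begin{equation}\label{transfer}
\cdots\Gamma_+(q^{3/2})\,\Gamma_+(q^{1/2})\,\Gamma_-(q^{1/2})\,\Gamma_-(q^{3/2})\cdots.
\end{equation}
A function of the $m^{\text{th}}$ slice is inserted as a diagonal operator $m$ places to the right of the center. By the boson--fermion correspondence, the operator for $O_m$ is the constant term in $\zeta$ of
\begin{equation}\label{vertex}
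\exp\Big(\sum_{n\geq1}\varsigma_n\zeta^n\frac{\alpha_{-n}}n\Big)
\exp\Big(\sum_{n\geq1}\varsigma_n\zeta^{-n}\frac{\alpha_n}n\Big).
\end{equation}

The formulas we seek for $\br{p(t)}$ and $C$ are identities of power series in $q$ with coefficients rational in the $A_i$ and $B_i$. Until the end of Section~\ref{closedsection} we may therefore assume that
$$
\tfrac12<|A_i|,|B_i|<1,\qquad 0<q<\tfrac1{16},
$$
that $q$ is as small as we wish, and that these five numbers are multiplicatively independent. Write $\oint_r$ for the mean over the circle $|X|=r$. For $k\in\Z$ put
$$
f_k(X)=q^k\,\Phi(X)\,\overline\Phi(q^k/X),\qquad P(X)=\frac{1+X}{2(1-X)}.
$$

\tpoint{Lemma}\label{integral}
{\em We have $\br{p(t)}=(1-V)/\prod_{i=1}^3(1-t_i)$, and
$$
C=\frac{U(t_3)U(t_3')}{Y-1}\,\Sigma,\qquad
\Sigma=\sum_{k\geq1}(Y^k-1)\oint_{q^{k/2}}f_k(X)\big(P(X)+P(q^k/X)\big).
$$}

\bpf
By the $q$-binomial theorem,
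$$
\rho(x):=\frac{(y^{-1/2}x)_\infty}{(y^{1/2}x)_\infty}=\sum_{n\geq0}r_nx^n,\qquad r_n=y^{n/2}\frac{(1/y)_n}{(q)_n}.
$$
Insert \eqref{vertex} in \eqref{transfer} at place $m$, and put the product in normal order. This produces the factor $\rho(q^{m_-+1/2}\zeta)\,\rho(q^{m_++1/2}/\zeta)$, where $m_\pm=\max(0,\pm m)$. A second, primed, insertion at place $m'\geq m$ produces its own such factor, and also the contraction
$$
\exp\sum_{n\geq1}\frac{\varsigma_n\varsigma_n'}n(\zeta'/\zeta)^n
=1+\varsigma_1\varsigma_1'\sum_{k\geq1}\frac{\varsigma_k''}{\varsigma_1''}(\zeta'/\zeta)^k.
$$
Let $\nu_k(m)=\sum_nr_nr_{n+k}\,q^{n+(n+k/2)|m|}$. Taking constant terms gives $\br{O_m}=\nu_0(m)$ and
\begin{equation}\label{covslices}
\br{O_mO'_{m'}}-\br{O_m}\br{O'_{m'}}
=\varsigma_1\varsigma_1'\sum_{k\geq1}\frac{\varsigma_k''}{\varsigma_1''}\,q^{k+k|m-m'|/2}\,\nu_k(m)\nu_k'(m').
\end{equation}
By symmetry this holds for $m'<m$ as well.

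Let $|\xi|=1$, $X=q^{k/2}\xi$ and $X'=q^{k/2}/\xi$. Summing two geometric series, we find
\begin{align}
\sum_mw(m)\nu_k(m)\xi^m
&=\sum_{n\geq0}r_nr_{n+k}\,q^n\frac{1-t_1t_2q^{2n+k}}{(1-t_1Xq^n)(1-t_2X'q^n)}\notag\\
&=y^{k/2}(1-1/y)\,U(y)\,\frac{(qX/t_2)_\infty(qX'/t_1)_\infty}{(t_1X)_\infty(t_2X')_\infty}.\label{fourier}
\end{align}
The second equality is Rogers' sum \cite[(II.20)]{gr},
$$
\sum_{n\geq0}\frac{1-aq^{2n}}{1-a}\,
\frac{(a)_n(b)_n(c)_n(d)_n}{(q)_n(\frac{aq}b)_n(\frac{aq}c)_n(\frac{aq}d)_n}\Big(\frac{aq}{bcd}\Big)^n
=\frac{(aq)_\infty(\frac{aq}{bc})_\infty(\frac{aq}{bd})_\infty(\frac{aq}{cd})_\infty}
{(\frac{aq}b)_\infty(\frac{aq}c)_\infty(\frac{aq}d)_\infty(\frac{aq}{bcd})_\infty},
$$
with $b=1/y$, $c=t_1X$, $d=t_2X'$ and $a=cd=q^k/y$.

The case $k=0$, $\xi=1$ of \eqref{fourier} gives $\br{p(t)}$, by \eqref{pslices}. For $C$, multiply \eqref{covslices} by $w(m)w'(m')$ and sum. Since $\sum_lq^{k|l|/2}\xi^l=P(X)+P(X')$, the sum over $m,m'$ is the mean over $\xi$ of a product of three factors: this kernel, the expression \eqref{fourier}, and its primed version at $1/\xi$. The infinite products in $X$ and $X'$ combine to $\Phi(X)\overline\Phi(X')$. The remaining factors give $U(t_3)U(t_3')\,q^k(Y^k-1)/(Y-1)$.
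\epf

\section{The two-point function}\label{closedsection}

In this section we evaluate $\Sigma$. We move all the contours to one circle, so that the integrands can be added. The resulting function satisfies a first order $q$-difference equation, which determines the Laurent coefficients we need. Define
$$
R=\sum_{k\geq0}\frac{(A_1)_k(A_2)_k}{(q/B_1)_k(q/B_2)_k}(qY)^k,\qquad W=R+\overline R-1.
$$

\tpoint{Theorem (The two-point function)}\label{closed}
{\em
$$
C=\frac{VV'\,W-V''\,W^*}{(Y-1)\,\Delta}.
$$}

\bpoint{Moving the contours}
We have
\begin{equation}\label{Phishift}
\Phi(qX)\prod_i(1-qX/B_i)=\Phi(X)\prod_i(1-A_iX).
\end{equation}
Hence $\overline\Phi(1/X)/\Phi(X)$ is multiplied by $q^2Y$ under $X\mapsto qX$. This gives the first of the identities
\begin{equation}\label{symm}
f_{-k}(X)=Y^kf_k(q^kX),\qquad f_k(q^k/X)=\overline f_k(X),
\end{equation}
and the second is clear. For $k\geq0$ the function $f_k$ is holomorphic on $q^k\max|B_i|<|X|<1/\max|A_i|$. By \eqref{symm}, all the $f_k$ and $\overline f_k$ are then holomorphic on one annulus containing the unit circle. Fix a circle of radius $r<1$ in this annulus.

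Note that $P(1/X)=-P(X)$, and that $P(X)\,dX/X$ has residue $-1$ at $X=1$. For $k\geq1$ we obtain
\begin{align*}
\oint_{q^{k/2}}f_k(X)P(q^k/X)&=\oint_r\overline f_kP,\\
Y^k\oint_{q^{k/2}}f_k(X)P(q^k/X)&=-\oint_{q^{-k/2}}f_{-k}P=f_{-k}(1)-\oint_rf_{-k}P.
\end{align*}
The terms of $\Sigma$ containing $P(X)$ are the barred versions of these. Similarly $\oint_r(f_0+\overline f_0)P=f_0(1)$. By \eqref{Phishift} and \eqref{symm}, $f_{-k}(1)/f_0(1)$ is the $k^{\text{th}}$ term of $R$. Adding everything, we get
\begin{equation}\label{Sigma}
\Sigma=f_0(1)\,W-\oint_r(f+\overline f)P,\qquad f=\sum_{k\in\Z}f_k.
\end{equation}
The series $f$ converges geometrically in both directions. Its poles in $0<|X|\leq1$ are simple, and lie at the points $q^jB_i$ with $j\geq0$.

Expand $f(1/x)=\sum_{j\in\Z}g_jx^j$ near $|x|=1$, and let $g(x)=\sum_{j\geq0}g_jx^j$. Then
\begin{equation}\label{fP}
\oint_rfP=g(1)-g_0/2.
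\end{equation}

\tpoint{Lemma}\label{glemma}
{\em There is a rational function $\varepsilon$ of the $A_i$ and $B_i$, independent of $q$, such that
$$
U(t_3)U(t_3')\big(g(1)-g_0/2\big)=V''\,(R^*/\Delta+\varepsilon).
$$}

\bpf
Shifting the index of summation shows that
$$
f(qX)\prod_i(1-qX/B_i)=q\,f(X)\prod_i(1-A_iX).
$$
The function $f(X)\prod_i(1-X/B_i)$ is holomorphic on $q\leq|X|\leq1$, so this equation may be applied to the Laurent series term by term. Thus $\sum_{j\in\Z}g_jx^j$ is annihilated by the operator
$$
\cL h=h(x)\prod_i(1-B_ix)-\frac{h(qx)}{qY}\prod_i(1-qx/A_i).
$$
Now $\cL x^j$ is a combination of $x^j$, $x^{j+1}$ and $x^{j+2}$, with first coefficient $1-q^{j-1}/Y$ and last coefficient $B_1B_2(1-q^{j+1})$. So $\cL$ is injective on $\C[[x]]$. Also, for $j<0$ no positive power of $x$ occurs in $\cL x^j$. It follows that $\cL g$ is the constant $g_0(1-1/(qY))$.

We solve this equation explicitly. Let
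$$
u=\frac{\sum_i(B_i-1/A_i)}{1-1/Y},\qquad \kappa=\frac{\prod_{i,j}(1-A_iB_j)}{A_1A_2(1-1/Y)}.
$$
Then
$$
(1+ux)\prod_i(1-B_ix)-(1+ux/Y)\prod_i(1-x/A_i)=-\kappa x^2.
$$
(The coefficients of $1$, $x$ and $x^3$ on the left vanish, and the remaining one is found by setting $x=A_1$.) Put
$$
h_1=\frac{1+ux}{\prod_i(1-x/A_i)},\qquad
h_2=x^2\,\overline\Phi(x)\sum_{k\geq0}(q/Y)^k\,\Phi^*(q^kx).
$$
The barred form of \eqref{Phishift} makes $\cL h_2$ telescope, and we find
$$
\cL h_2=\frac{x^2}{\prod_i(1-x/A_i)},\qquad \cL h_1=1-\frac1{qY}-\kappa\,\cL h_2.
$$
Hence $g=g_0(h_1+\kappa h_2)$, first as power series and then as meromorphic functions on $\C$. Moreover $h_2(1)=A_1A_2R^*/\Delta$.

To find $g_0$, compare residues at $x=1/B_1$. At this point $h_1$ is regular. The function $g(x)$ has the same polar part as $f(1/x)$, and hence as
$$
\sum_{k\geq0}f_{-k}(1/x)=\overline\Phi(x)\sum_{k\geq0}(qY)^k\,\Phi(q^k/x).
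$$
Therefore $G=g_0\kappa B_1^{-2}G^*$, where
\begin{equation}\label{gauss}
G=\sum_{k\geq0}(qY)^k\,\Phi(q^kB_1)=\frac{(q)_\infty}{(qY)_\infty}\prod_i\frac{(q/(A_iB_2))_\infty}{(A_iB_1)_\infty}
\end{equation}
by the $q$-Gauss sum \cite[(II.8)]{gr}. Since $(1/x)_\infty/(x)_\infty=-U(x)/x$, this says
$$
A_1A_2\,\kappa\,g_0=U(Y)\prod_{i,j}U(A_iB_j)=\frac{V''}{U(t_3)U(t_3')}.
$$
The lemma follows, with $\varepsilon=(h_1(1)-\frac12)/(A_1A_2\kappa)$.
\epf

\bpoint{Proof of Theorem~\ref{closed}}
We have $U(t_3)U(t_3')f_0(1)=VV'/\Delta$. Lemmas~\ref{integral} and \ref{glemma}, with \eqref{Sigma} and \eqref{fP}, now give
$$
(Y-1)\Delta\,C=VV'W-V''\big(W^*+1+\Delta(\varepsilon+\overline\varepsilon)\big).
$$
At $q=0$ we have $C=0$, while $V$, $V'$, $V''$, $W$ and $W^*$ all equal $1$. So the quantity $1+\Delta(\varepsilon+\overline\varepsilon)$, which does not depend on $q$, is zero.
\epf

\section{The modular transformation}

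We now compare $R$ with its image under $\tau\mapsto-1/\tau$. The discrepancy is an integral of quantum dilogarithms. All we shall retain about this integral is that it makes sense whenever $\re\tau>0$.

\bpoint{Notation}
Let $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. Write $A_i=e(a_i)$, $B_i=e(b_i)$ and $X=e(w)$, and put $\sigma=a_1+a_2+b_1+b_2$. Thus $Y=e(-\sigma)$. A tilde means that $\tau$ is replaced by $-1/\tau$, and that each of the additive variables $w,x,a_i,b_i,z,z'$ is divided by $\tau$. Let $K$ be the field of meromorphic functions on the half-plane $\re\tau>0$. We compare elements of $K$ with functions of $q$ on the quadrant $\re\tau>0$, $\im\tau>0$.

Define power series with constant term $1$ by
$$
\Omega(x)=\Big(\frac{\pi x}{\sin\pi x}\,U(e(x))\Big)^{1/2},\qquad
\Xi=\frac{\prod_{i,j}\Omega(a_i+b_j)}{\Omega(\sigma)\prod_i\Omega(a_i)\Omega(b_i)}.
$$

\bpoint{The quantum dilogarithm}\label{dilog}
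Faddeev's function \cite{fa} is
$$
\fS(w)=\frac{(X;q)_\infty}{(\wt q\wt X;\wt q)_\infty}.
$$
Its zeros are at $-m-n\tau$ with $m,n\geq0$, and its poles are at $m+n\tau$ with $m,n\geq1$. For $\re\tau>0$ and $0<\re w<1+\re\tau$,
$$
\log\fS(w)=\int_{\R+i0}\frac{e^{wv}}{(e^v-1)(e^{\tau v}-1)}\,\frac{dv}v.
$$
The integral continues $\fS$, holomorphically and without zeros, to all such $(w,\tau)$. Raising the contour shows that $\fS(w)\to1$ as $\im w\to+\infty$, locally uniformly in $\re w$ and $\tau$. The substitution $v\mapsto-v$ gives the reflection formula
\begin{equation}\label{reflection}
\fS(1+x)\fS(\tau-x)=\fS(1)\fS(\tau)\,e\Big(\frac x2-\frac x{2\tau}-\frac{x^2}{2\tau}\Big).
\end{equation}
The quotient of the same two factors can be read off from the product formula. Together these give, for small $x$,
\begin{equation}\label{halves}
\frac{\fS(\tau-x)}{\fS(\tau)}=e\Big(-\frac{x^2}{4\tau}\Big)\frac{\Omega(x)}{\wt\Omega(x)},\qquad
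\frac{\fS(1+x)}{\fS(1)}=e\Big(\frac x2-\frac x{2\tau}-\frac{x^2}{4\tau}\Big)\frac{\wt\Omega(x)}{\Omega(x)}.
\end{equation}
In particular $\Omega/\wt\Omega\in K[[x]]$. By \eqref{logU}, this means that
\begin{equation}\label{Fperiod}
F_k-\tau^{-k}\wt F_k\in K\qquad(k\geq1\text{ odd}).
\end{equation}

\tpoint{Theorem (Transformation of $R$)}\label{modular}
{\em
$$
R-e\Big(\frac{a_1a_2-b_1b_2}{2\tau}\Big)\,\frac{\Xi}{\wt\Xi}\,\wt R\ \in\ K[[a_1,a_2,b_1,b_2]].
$$}

\bpf
Fix a small $\epsilon>0$, and assume at first that $2\epsilon<\re\tau<1$ and $\im\tau>0$. Take the $a_i$ and $b_i$ generic, and sufficiently small in terms of $\epsilon$ and $\tau$. Put $\varphi(w)=X\Phi(X)$ and
$$
S(w)=e(-\sigma w/\tau)\frac{\varphi(w)}{\wt\varphi(w)}
=e\Big(w-\frac{(1+\sigma)w}\tau\Big)\prod_i\frac{\fS(w+\tau-b_i)}{\fS(w+1+a_i)}.
$$
By \eqref{Phishift}, the bilateral sum $E(w)=\sum_{k\in\Z}Y^k\varphi(w+k\tau)$ equals $\varphi\cdot(R_++R_-)$, where
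$$
R_+(w)=\sum_{k\geq0}(qY)^k\prod_i\frac{(A_iX)_k}{(qX/B_i)_k},\qquad
R_-(w)=\sum_{k\geq1}q^k\prod_i\frac{(B_i/X)_k}{(q/(A_iX))_k}.
$$
Note that $R_+(0)=R$ and $R_+(-a_i)=1$.

\medskip
\noindent{\em The bilateral sums.}
Let $H(w)=X^2\Phi(X)/\overline\Phi(1/X)$. Both $E$ and $H$ have period $1$, and are multiplied by $1/Y$ under $w\mapsto w+\tau$. Hence the three functions $e(-\sigma w/\tau)E$, $\wt E$ and $\wt H$ have period $\tau$, and are multiplied by $\wt Y$ under $w\mapsto w+1$. Modulo $\Z+\tau\Z$, the first two have at most simple poles at $-a_1,-a_2$ and no others, and the divisor of $\wt H$ is $[b_1]+[b_2]-[-a_1]-[-a_2]$.

At $w=b_1$ the terms of $E$ with $k<0$ vanish, so $E(b_1)=B_1G$. By \eqref{gauss},
$$
c_0:=e(-\sigma b_1/\tau)\frac{E(b_1)}{\wt E(b_1)}
=e\Big(b_1-\frac{(1+\sigma)b_1}\tau\Big)\frac{\fS(\tau)}{\fS(\tau-\sigma)}\prod_i\frac{\fS(\tau-a_i-b_2)}{\fS(1+a_i+b_1)}.
$$
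The elliptic function $(e(-\sigma w/\tau)E-c_0\wt E)/\wt H$ has at most one simple pole, at $b_2$. It is therefore a constant $c_1$. Dividing by $\wt\varphi$, we get two expressions for one function:
\begin{equation}\label{twoways}
N:=SR_+-c_0\wt R_+=-SR_-+c_0\wt R_-+c_1\wt H/\wt\varphi.
\end{equation}
Since $SR_+=\sum_{k\geq0}S(w+k\tau)$ and $\wt R_+$ has period $\tau$,
\begin{equation}\label{difference}
N(w)-N(w+\tau)=S(w).
\end{equation}

\medskip
\noindent{\em Poles and growth.}
Apart from the poles of $S$, the first expression in \eqref{twoways} has poles only at lattice translates of the $b_i$. The second has them only at translates of the $-a_i$. So every pole of $N$ is a pole of $S$. These lie at $b_i+m+n\tau$ and $-a_i-m-n\tau$ with $m\geq1$, $n\geq0$. Thus $N$ is holomorphic on the strip $-\epsilon\leq\re w\leq\re\tau-\epsilon$.

As $\im w\to+\infty$ in the strip, $X$ and $\wt X$ tend to $0$ exponentially. There $R_+$ and $\wt R_+$ are bounded, and $S\sim e(-\sigma w/\tau)X/\wt X$. As $\im w\to-\infty$, the series $R_-$ and $\wt R_-$ are bounded, $\wt H/\wt\varphi\sim\wt X$, and $S=O(\wt X/X)$ by \eqref{reflection}. So if
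$$
\chi(w)=\frac{\wt X}{(1-\wt X)(1-\wt A_1\wt X)(1-\wt A_2\wt X)},
$$
then $N\chi$ and $S\chi$ decay exponentially at both ends of the strip.

\medskip
\noindent{\em The integral.}
The kernel $\chi$ has period $\tau$, and its poles in the strip are $0$, $-a_1$ and $-a_2$. Integrate $N\chi$ around the strip. By \eqref{difference} and the residue theorem,
\begin{multline}\label{residue}
(\wt A_1-\wt A_2)N(0)=\wt A_1(1-\wt A_2)N(-a_1)-\wt A_2(1-\wt A_1)N(-a_2)\\
+\frac{(\wt A_1-\wt A_2)(1-\wt A_1)(1-\wt A_2)}\tau\int_{-\epsilon-i\infty}^{-\epsilon+i\infty}S\chi\,dw.
\end{multline}
Here $N(0)=S(0)R-c_0\wt R$ and $N(-a_i)=S(-a_i)-c_0$. Both sides of \eqref{residue} are holomorphic near $a_i=b_i=0$.

By Section~\ref{dilog}, the Taylor coefficients of $c_0$, $S(0)$ and $S(-a_i)$ lie in $K$, and $S(0)$ is a unit. The bounds for $S\chi$ on the line of integration hold locally uniformly for all $\tau$ with $\re\tau>2\epsilon$. So the Taylor coefficients of the right side continue to that half-plane. Since $\epsilon$ is arbitrarily small, and $\wt A_1-\wt A_2$ is a unit times $a_1-a_2$, the Taylor coefficients of $N(0)$ lie in $K$.

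It remains to compute $c_0/S(0)$, by substituting \eqref{halves}. The constants and the linear exponents cancel, and the factors $\Omega/\wt\Omega$ combine to $\Xi/\wt\Xi$. The quadratic exponent is $-1/(4\tau)$ times
$$
4\sigma b_1-\sigma^2+\sum_i\big((a_i+b_2)^2-(a_i+b_1)^2+a_i^2-b_i^2\big)=2(b_1b_2-a_1a_2),
$$
as required.
\epf

For the parameters of Section~\ref{notation} we have $a_1a_2=b_1b_2$, since both equal $s_1s_2zz'/(2\pi i)^2$. So $R$ and $\overline R$ transform with the same multiplier. Set
$$
J=\frac W\Xi-\frac{W^*}{\Xi^*},\qquad \delta=\log\frac{V''}{VV'},\qquad \ell=s_1^2s_2^2s_3\,z^2z'^2(z+z'),
$$
and regard these as power series in $z$ and $z'$.

\tpoint{Corollary}\label{Jcor}
{\em The series $J$ is odd, and has the following properties.
\begin{enumerate}
\item[(a)] $J=\ell\,\upsilon\,(VV'V'')^{-1/2}\,C$, where $\upsilon\in\Q[s_1,s_2,s_3][[z,z']]$ is even, with constant term $1$. In particular, the lowest term of $J$ is $\ell\cdot DF_3$.
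\item[(b)] $J-\wt J=m_+e^{\delta/2}+m_-e^{-\delta/2}$, where the coefficients of $m_\pm$ lie in $K[s_1,s_2,s_3]$.
\end{enumerate}}

\bpf
The star is the substitution $(z,z')\mapsto(-z,-z')$, so $J$ and $\delta$ are odd. We have $\Xi=\Xi_0e^{\delta/2}$, where $\Xi_0$ is the product of the trigonometric factors. This is an even unit independent of $q$. Thus
$$
J=\Xi_0^{-1}(VV'V'')^{-1/2}(VV'W-V''W^*).
$$
The product $(Y-1)\Delta$ consists of five hyperbolic sines, and is $\ell$ times an even unit. The constant term of $C$ is the variance of $|\pi|$, which is $DF_3$ by MacMahon's formula. Now (a) follows from Theorem~\ref{closed}.

By Theorem~\ref{modular} and its barred version, $W-(\Xi/\wt\Xi)\wt W$ has coefficients in $K[s_1,s_2,s_3]$. Divide by $\Xi$ and take the odd part to get (b).
\epf

\section{Transcendence of descendent series}\label{transsection}

In this section we construct derivations on the field of Eisenstein series which are compatible with the modular group. Applied to Corollary~\ref{Jcor}(b), they show that certain coefficients of $J$ are algebraically independent over this field. Theorem~\ref{main} then follows from a direct computation in low degree.

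\bpoint{Modular elements}
Let $L$ be the field of meromorphic functions on the quadrant $\re\tau>0$, $\im\tau>0$. The substitutions
$$
T:\tau\mapsto\tau+1,\qquad T':\tau\mapsto\frac\tau{\tau+1}
$$
act on $L$, and map $K$ into itself. Call a field $K\subset M\subset L$ {\em stable} if both map $M$ into itself. If $f\in L$ is fixed by $T$, then it extends to the upper half-plane, and $\wt f$ is fixed by $T'$.

Say that $f\in L$ has {\em weight $w$ with defect $\psi$} if $T$ fixes $f$ and $T'$ fixes $\tau^w(f-\psi)$. If we can take $\psi=0$, call $f$ {\em modular of weight $w$}. No condition is imposed at the cusp. The matrices of $T$ and $T'$ generate $\mathrm{SL}_2(\Z)$, which contains $-1$. Hence
\begin{equation}\label{odd}
\text{a modular element of odd weight is zero.}
\end{equation}

\tpoint{Lemma}\label{ostrowski}
{\em Let $M$ be stable, and let $y_1,\dots,y_n\in L$ have odd weights $w_1,\dots,w_n$ with defects in $M$. Suppose they are algebraically dependent over $M$. Then $\sum h_ly_l\in M$ for some $h_l\in M$, not all zero, where $h_l$ is modular of weight $w-w_l$ for one odd integer $w$.}

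\bpf
Fix a monomial order which refines the degree. Let $\sum p_\gamma y^\gamma=0$ be the monic relation over $M$ with least leading monomial $y^\alpha$. It is unique, so $T$ fixes its coefficients.

Let $\psi_l$ be the defects, and put $\hat y_l=\tau^{w_l}(y_l-\psi_l)$. The substitution $y_l=\tau^{-w_l}\hat y_l+\psi_l$ preserves leading monomials. After multiplication by $\tau^{\sum\alpha_lw_l}$, it therefore turns our relation into the least monic relation among the $\hat y_l$. So $T'$ fixes the coefficients of the new relation.

Choose $i$ with $\alpha_i>0$. Put $w=w_i$, $\beta=\alpha-\mathbf e_i$ and $h_l=(\beta_l+1)p_{\beta+\mathbf e_l}$, where the $\mathbf e_l$ are the unit vectors. Then $h_i=\alpha_i\neq0$. The new coefficient of $\hat y^{\beta+\mathbf e_l}$ is $\tau^{w-w_l}p_{\beta+\mathbf e_l}$, so $h_l$ is modular of weight $w-w_l$. The new coefficient of $\hat y^\beta$ is $\tau^w(p_\beta+\sum h_l\psi_l)$. Adding $\sum\tau^{w-w_l}h_l\hat y_l$ to it, we see that $p_\beta+\sum h_ly_l$ is modular of weight $w$. It vanishes by \eqref{odd}.
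\epf

Let $E_2,E_4,E_6$ be the usual normalized Eisenstein series. The field $K_1=K(E_2,E_4,E_6)$ is stable, is closed under $D$, and contains $F_k$ for every even $k$. For odd $k\geq1$, consider the Serre derivatives
$$
F_{k,0}=F_k,\qquad F_{k,i+1}=DF_{k,i}-\frac{k+2i}{12}E_2F_{k,i}.
$$
The Serre derivative commutes with the weighted action of $\mathrm{SL}_2(\Z)$. So by \eqref{Fperiod}, $F_{k,i}$ has weight $k+2i$ with defect in $K_1$. From now on $M$ denotes the field generated over $K_1$ by all the $F_{k,i}$. It is stable and contains $\cE$.

\tpoint{Lemma}\label{independent}
{\em The $F_{k,i}$ with $k\geq3$ odd and $i\geq0$ are algebraically independent over $K_1$.}

\bpf
If not, Lemma~\ref{ostrowski} gives a nontrivial relation
$$
\sum h_{k,i}D^iF_k=h_0,\qquad h_{k,i},\,h_0\in K[E_2,E_4,E_6].
$$
After applying $T$, we may assume that the elements of $K$ which occur are meromorphic at $\tau=0$. The series $E_2,E_4,E_6$ are polynomials in $1/\tau,\wt E_2,\wt E_4,\wt E_6$. So each coefficient $h$ is a power series in $\wt q$, whose coefficients lie in a finite-dimensional space of functions meromorphic at $0$. Let $g_{k,i}$ and $g_0$ be the coefficients of the least power of $\wt q$ occurring in any $h$. They are not all zero, and $\sum g_{k,i}D^iF_k-g_0$ is $O(e^{-1/|\tau|})$ as $\tau\to0$ along the imaginary axis.

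Lipschitz's formula says that $F_k=\gamma_k\sum_{n\geq1,\,m\in\Z}(m+n\tau)^{-k}$, with $\gamma_k$ constant. Since $k$ is odd, it gives
$$
\psi_k^\pm:=F_k\mp\tau^{-k}\wt F_k=\gamma_k\Big(\zeta(k)(\tau^{-k}\pm1)+2\sum_{m,n\geq1}(n\tau\pm m)^{-k}\Big).
$$
Thus $\sum g_{k,i}D^i\psi_k^\pm-g_0$ is holomorphic and polynomially bounded near $0$ in the sector $|\arg(\pm\tau)|<3\pi/4$. It is also $O(e^{-1/|\tau|})$ on the positive imaginary axis. Multiply it by a power of $\tau$, and use the coordinate $(\pm\tau)^{-2/3}$. We get a bounded holomorphic function on a half-plane, which decays faster than every exponential along a ray into the interior. By the Phragm\'en--Lindel\"of principle it is zero.

So $\sum g_{k,i}D^i\psi_k^\pm=g_0$ for both signs. In particular some $g_{k,i}$ is nonzero, and by subtraction
$$
\sum g_{k,i}\,D^i(\tau^{-k}\wt F_k)=0.
$$
Expand this in powers of $\wt q$. Every coefficient vanishes, since the first nonzero one would dominate on the imaginary axis. The coefficient of $\wt q^{\,n}$ in $D^i(\tau^{-k}\wt F_k)$ is $\sum_{d|n}d^{k-1}$ times a polynomial in $n$ of degree exactly $i$. But the sequences $n^i\sum_{d|n}d^{k-1}$ are linearly independent. Indeed, on products $n=pp'$ of distinct primes they are polynomials in $p$ and $p'$, and the monomial $p^{i+k-1}p'^{\,i}$ occurs in only one of them. Hence all the $g_{k,i}$ vanish, a contradiction.
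\epf

\bpoint{Two derivations}\label{derivations}
Extend the elements of Lemma~\ref{independent} to a transcendence basis of $M$ over $K_1$, by adding some of the $F_{1,i}$. Let $\partial$ be the $K_1$-derivation of $M$ given by the partial derivative with respect to a basis element of weight $v$. The basis is fixed by $T$. The elements $\hat y=\tau^w(y-\psi)$, for $y$ in the basis, form a second basis, which is fixed by $T'$. The corresponding partial derivative in the second basis is $\tau^{-v}\partial$. Derivations extend uniquely to algebraic extensions, so $\partial$ commutes with $T$, and $\tau^{-v}\partial$ commutes with $T'$. We conclude:
\begin{quote}
{\em If $f\in M$ has weight $w$ with defect $\psi\in M$, then $\partial f$ has weight $w-v$ with defect $\partial\psi$.}
\end{quote}
As $v$ is odd, \eqref{odd} shows that $\partial$ annihilates every modular element of $M$.

We need the commuting derivations $\partial_0=\partial/\partial F_{3,0}$ and $\partial_1=\partial/\partial F_{3,1}$, for which $v=3$ and $v=5$. Note that $\partial_1(DF_3)=1$. Now specialize $(s_1,s_2,s_3)$ to $(1,1,-2)$. By \eqref{logU}, $\delta$ is linear in the $F_k$ with $k\geq3$ odd, and the coefficient of $F_3$ is $2\eta$, where
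$$
\eta=-3zz'(z+z').
$$
By Corollary~\ref{Jcor}(b), the series $Q=J-\wt J$ lies in $M[[z,z']]$ and satisfies
\begin{equation}\label{Q}
\partial_1Q=0,\qquad \partial_0^2Q=\eta^2Q.
\end{equation}

\tpoint{Proposition}\label{key}
{\em For $r\geq1$, let $J_r$ be the coefficient of $(zz')^{3r}$ in $J/\ell$. Then $J_1,J_2,\dots$ are algebraically independent over $M$.}

\bpf
Let $w$ be odd. By a {\em functional of weight $w$} on $L[[z,z']]$ we mean a finite sum
$$
\Lambda=\sum h_{ab}\cdot(\text{coefficient of }z^az'^b),
$$
with $h_{ab}\in M$ modular of weight $w-a-b$. Then $\Lambda(J)$ has weight $w$ with defect $\Lambda(Q)$. On $M[[z,z']]$ the map $\Lambda$ commutes with $\partial_0$ and $\partial_1$. Also $\Lambda(\eta^2\,\cdot\,)$ is a functional of weight $w-6$.

Suppose that $\Lambda(J)\in M$. By Section~\ref{derivations} and \eqref{Q}, the elements
$$
\partial_0\partial_1\Lambda(J)\qquad\text{and}\qquad \partial_0^2\Lambda(J)-\Lambda(\eta^2J)
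$$
are modular, of the odd weights $w-8$ and $w-6$. Both therefore vanish. Hence $\Lambda(\eta^2J)$ lies in $M$, and
$$
\partial_1\Lambda(\eta^2J)=\partial_0^2\partial_1\Lambda(J)=0.
$$
By induction, $\Lambda(\eta^{2n}J)$ lies in $M$ and is annihilated by $\partial_1$, for every $n\geq1$.

Choose a linear form $\lambda_r$ on homogeneous polynomials of degree $5+6r$ such that $\lambda_r(\ell g)$ is the coefficient of $(zz')^{3r}$ in $g$. Extend it by zero in other degrees. Then $J_r=\lambda_r(J)$ has weight $5+6r$ with defect in $M$. If the $J_r$ were algebraically dependent, Lemma~\ref{ostrowski} would give a functional $\Lambda=\sum_{r=1}^nh_r\lambda_r$ of odd weight, with $h_n\neq0$ and $\Lambda(J)\in M$. But $J$ begins in degree $5$ with $\ell\cdot DF_3$, so
$$
\Lambda(\eta^{2n}J)=9^n\binom{2n}n\,h_n\,DF_3.
$$
This is not annihilated by $\partial_1$.
\epf

\tpoint{Proposition}\label{low}
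{\em On the Calabi--Yau plane, all the series $\br{\ch_a}$, and the series $\br{\ch_a\ch_b}$ with $a+b\leq5$, lie in $\Q[s_1,s_2,s_3]\otimes\fF$.}

\bpf
The first assertion follows from Lemma~\ref{integral} and \eqref{logU}, as the terms with $F_1$ cancel in $\log V$.

For the second, it suffices to treat the parts of degree $n\leq5$ of $(VV'V'')^{-1/2}C$. This series is even by Corollary~\ref{Jcor}(a), so only $n=0,2,4$ occur. The coefficients in degree $n$ are symmetric forms of degree $n$ in the $s_i$. For these $n$, such a form is a multiple of $(\sum s_i^2)^{n/2}$ on the Calabi--Yau plane. It is therefore determined by its value at $(1,-1,0)$.

At this point $V=V'=V''=1$, and $p(t)$ depends only on the sizes $n_m$ of the slices. Gansner's formula \cite{ga} for their joint distribution is
$$
\sum_\pi\prod_mx_m^{n_m}=\prod_{i,j\geq0}\frac1{1-x_{-j}\cdots x_i}.
$$
Differentiate its logarithm twice, and collect the terms with $i+j+1=m$. This gives
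$$
C=\sum_{m\geq1}[m]_z\,[m]_{z'}\,[m]_{z+z'}\,\frac{q^m}{(1-q^m)^2},\qquad [m]_z=\frac{\sinh(mz/2)}{\sinh(z/2)}.
$$
The Taylor coefficients of the triple product are odd polynomials in $m$, divisible by $m^3$. Since $\sum_mm^kq^m/(1-q^m)^2=DF_k$, the coefficients of $C$ lie in $\fF$.
\epf

\bpoint{Proof of Theorem~\ref{main}}
By Corollary~\ref{Jcor}(a) and the first assertion of Proposition~\ref{low}, $J_r$ is an $\fF$-linear combination of $1$ and the series $\br{\ch_a\ch_b}$ with $a,b\leq3r$. Since $\cE\subset M$, Proposition~\ref{key} gives (b).

For $r=1$, the coefficient of $\br{\ch_3\ch_3}$ in this combination is $1$. All the other terms lie in $\fF$, by Proposition~\ref{low}. So $\br{\ch_3\ch_3}-J_1\in\fF$, and (a) follows.
\epf

\end{document}
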